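\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lg}{Lg}

\title{Unit distances in typical norms: the linear term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Buci\'c and Sauermann showed that for most norms on $\R^d$, in the sense of Baire category, $n$ points span at most $\frac d2n\log_2n$ unit distances. Greilhuber, Schildkraut and Tidor showed that the factor $\frac d2$ is best possible. We sharpen the upper bound to within $o(n)$.

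For most norms on the plane we prove that the maximum number of unit distances equals
\[n\left(\log_2n-2\log_2\log_2n+\tfrac{13}4+\vartheta-2^{\vartheta}+o(1)\right),\]
where $\vartheta$ is the fractional part of $2\log_2\log_2n-\log_2n$. In each dimension $d\ge3$ we prove an upper bound of the same shape, whose linear term is governed by an isoperimetric constant of convex lattice $d$-gons. For most norms this bound is attained, up to $o(n)$, on arbitrarily long ranges of $n$.
\end{abstract}

\section{Introduction}

\subsection{Unit distances in typical norms}

Given a norm $\|.\|$ on $\R^d$, a \emph{$d$-norm} for short, let $U_{\|.\|}(n)$ be the largest number of pairs at distance one in a set of $n$ points. Erd\H os \cite{Er} introduced this quantity for the Euclidean plane in 1946. His conjecture that it is $n^{1+o(1)}$ there was refuted in 2026, see \cite{Rem,Sa}. For general norms, Brass \cite{Br} asked how small $U_{\|.\|}(n)$ can be. The history of these questions is surveyed in \cite[Chapter 5]{BMP}.

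A statement holds for \emph{most} $d$-norms if the unit balls for which it fails form a meagre set in the Hausdorff metric. Throughout, $\log$ means $\log_2$. Matou\v sek \cite{Ma} proved that most $2$-norms satisfy $U_{\|.\|}(n)=O(n\log n\log\log n)$. Alon, Buci\'c and Sauermann \cite{ABS} proved that, for each $d\ge2$, most $d$-norms satisfy
\begin{equation}\label{eq:ABS}
U_{\|.\|}(n)\le\frac d2\,n\log n .
\end{equation}
Improving a construction from the same paper, Greilhuber, Schildkraut and Tidor \cite{GST} showed that every $d$-norm satisfies
\begin{equation}\label{eq:GST}
U_{\|.\|}(n)\ge\Big(\frac d2-o(1)\Big)n\log n .
\end{equation}
The bounds for their point sets fall short of \eqref{eq:ABS} by a term of order $n\log\log n$. More recent work treats the chromatic number of typical norms \cite{ABD} and unit distances in typical $\ell_p$ norms \cite{AB}.

We replace \eqref{eq:ABS} by a bound whose term of order $n$ is optimal. It is expressed through
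\[\tau=\tau(n)=\log n-2\log\log n .\]

\subsection{The plane}

In the plane we determine $U_{\|.\|}(n)$ up to $o(n)$ for all $n$.

\begin{thm}\label{thm:plane}
For most $2$-norms $\|.\|$ we have
\[U_{\|.\|}(n)=n\Big(\log n-2\log\log n+\frac{13}4+\vartheta-2^\vartheta+o(1)\Big),\qquad\text{where }\vartheta=\lceil\tau\rceil-\tau .\]
\end{thm}

In particular, the coefficient of the linear term has no limit. It oscillates between $9/4$ and $13/4-\log(e\ln2)\approx2.336$.

\subsection{Higher dimension}

For a finite set $C\subseteq\Z^2$ consider the lattice polygon
\[Z_C=\Big\{\sum_{c\in C}\lambda_cc:\ |\lambda_c|\le1,\ \sum_{c\in C}\lambda_c=0\Big\}.\]
For $d\ge3$, let $a_d$ be the least area of $Z_C$ over all sets $C\subseteq\Z^2$ of $d$ points in strictly convex position. The area of $Z_C$ is six times that of $C$ for a triangle, and eight times that of $C$ for a convex quadrilateral. Hence $a_3=3$ and $a_4=8$. Put
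\[\Psi_d(\tau)=4+\max_{j\in\Z}\Big(j-\frac{\sqrt{a_d}}d\,2^{(j-\tau)/2}\Big).\]
Then $\Psi_d(\tau)-\tau$ is a continuous non-constant function of period one.

\begin{thm}\label{thm:high}
Let $d\ge3$. For most $d$-norms $\|.\|$ we have
\[U_{\|.\|}(n)\le\frac d2\,n\big(\Psi_d(\tau)+o(1)\big).\]
Moreover, for most $d$-norms there are infinitely many $N$ such that equality holds, up to the $o(1)$ term, for all $n$ with $N\le n\le2^N$.
\end{thm}

Maximising over the period shows that most $d$-norms with $d\ge3$ satisfy
\[\limsup_{n\to\infty}\left(\frac{2U_{\|.\|}(n)}{dn}-\log n+2\log\log n\right)=\log\frac{64d^2}{a_d(e\ln2)^2}.\]
This is about $5.757$ for $d=3$ and $5.172$ for $d=4$. For $d\ge3$ we do not claim that the bound is attained for all large $n$.

\section{Proof overview}

From \cite{ABS} we take the fact that, for most norms, a rational subspace of dimension $k$ contains at most $dk$ pairs $\pm u$ of unit vectors. The unit vectors occurring in a point set then split into $d$ independent sets. By the edge-isoperimetric inequality for grids \cite{BL}, each of these accounts for at most $\frac12n\log n$ unit distances. This is how \eqref{eq:ABS} arises, and we study what happens when all $d$ inequalities are nearly tight at once.

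The picture to keep in mind comes from the constructions in \cite{ABS,GST}. It is the sum of a cube of dimension about $\log n$ and a piece $Q$ of a lattice $\Lambda$. Each direction of the cube is represented by a \emph{bundle} of $d$ unit vectors which are congruent modulo $\Lambda$. A large $Q$ uses up points, while a small $Q$ loses unit distances along its boundary. The best compromise has $|Q|$ of order $\log^2n$, and the oscillation appears because the cube has an integer dimension. The lattice has rank one in the plane and rank two otherwise. It leaves room for a few more unit vectors, which also contribute to the linear term.

The first part of the upper bound proof shows that this picture is forced. We use entropy to write the grid inequality as a sum over a flag of subspaces, and a greedy choice of the flag reveals the bundles. In a minimal counterexample the unit distance graph expands. This implies that almost all points use the same bundles, and that these share one space $\Lambda$. Stability for a single edge-isoperimetric inequality in the cube is studied in \cite{EKL,KL}, in the latter also by means of entropy. We do not use those results.

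The second part is an exact count modulo $\Lambda$. A piecewise linear version of the logarithm captures the oscillation, and an isoperimetric inequality of Wulff type gives the boundary loss. For the lower bounds we refine the planar construction of \cite{GST} and, for $d\ge3$, their idea of planting a stable configuration in a perturbed unit ball.

\medskip\noindent\textbf{Organisation.} Section \ref{sec:pre} collects the tools. The two parts of the upper bound are in Sections \ref{sec:structure} and \ref{sec:upper}, and the lower bounds are in Section \ref{sec:lower}. Section \ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Background}

Unless stated otherwise, subspaces of $\R^d$, spans $\spn{\cdot}$, dimensions and independence are taken over $\Q$. Implied constants depend only on $d$. Call a $d$-norm \emph{sparse} if, for every $k$, each $k$-dimensional subspace contains at most $dk$ pairs $\pm u$ of unit vectors.

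\begin{thm}[{\cite[Lemmas 5.1 and 5.3, and the proof of Theorem 6.1]{ABS}}]\label{thm:sparse}
Most $d$-norms are sparse.
\end{thm}

A sparse norm is strictly convex, because a segment on the unit sphere would put infinitely many unit vectors in a two-dimensional subspace.

We use Edmonds' theorem \cite{Ed}: a finite family of vectors splits into $t$ independent sets if and only if every subfamily of rank $k$ has at most $tk$ members. The subfamilies that split in this way are the independent sets of a matroid \cite{Ox}. We also apply these facts in quotient spaces.

To treat all dimensions together, put $(r,\gamma,A)=(1,\frac54,\frac14)$ if $d=2$, and $(r,\gamma,A)=(2,4,\sqrt{a_d}/d)$ if $d\ge3$. Let
\begin{equation}\label{eq:Psi}
\Psi_d(\tau)=\gamma+\max_{j\in\Z}\big(j-A\,2^{(j-\tau)/r}\big).
\end{equation}
For $d=2$ the maximum is attained at $j=\lceil\tau\rceil+2$, so $\Psi_2(\tau)=\tau+\frac{13}4+\vartheta-2^\vartheta$. Comparing a maximising $j$ with $j\pm1$ shows that the slope of $\Psi_d$ always lies between $2/3$ and $3/2$. By Theorem \ref{thm:sparse}, both of our upper bounds follow from the next statement.

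\begin{thm}\label{thm:upper}
For $d\ge2$, every sparse $d$-norm satisfies $U_{\|.\|}(n)\le\frac d2n(\Psi_d(\tau)+o(1))$.
\end{thm}

\subsection{Entropy lemmas}

Let $P\subseteq\R^d$ be a set of $n$ points, let $L=\log n$, and let $X$ be a uniformly random point of $P$. For a subspace $W$, a \emph{$W$-cell} is a non-empty intersection of $P$ with a coset of $W$. Write $X_W$ for the $W$-cell containing $X$, and $f_W(p)$ for the logarithm of the size of the $W$-cell containing $p$. Put
\[\phi(W)=\E f_W(X)=H(X\mid X_W),\]
where $H$ is Shannon entropy. For $u\neq0$, a \emph{$u$-edge} is a pair $\{p,p+u\}\subseteq P$, and the \emph{weight} of $u$ is $w(u)=2\,\P[X+u\in P]\le2$. For a set $I$ of vectors, $w(I)$ is their total weight. For $u\notin W$ put
\[h(u,W)=\phi(W+\spn u)-\phi(W),\qquad\delta(u,W)=h(u,W)-w(u).\]

\begin{lem}\label{lem:mono}
For subspaces $W\subseteq W'$ and $T$ we have $\phi(W')-\phi(W)\ge\phi(W'\cap T)-\phi(W\cap T)$.
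\end{lem}
\begin{proof}
The left side is $H(X_W\mid X_{W'})\ge H(X_W\mid X_{W'\cap T})$. Inside a $(W'\cap T)$-cell, congruence modulo $W$ is the same as congruence modulo $W\cap T$. So the last entropy equals the right side.
\end{proof}

It follows that $h(u,W)$ can only increase when $W$ grows, as long as $u\notin W$. Hence, if $I$ is independent modulo $W$, then
\begin{equation}\label{eq:han}
\sum_{u\in I}h(u,W)\le\phi(W+\spn I)-\phi(W)\le L-\phi(W).
\end{equation}
This is a form of Han's inequality.

Next we describe what it means for $\delta(u,W)$ to be small. Fix $u\notin W$ and a $(W+\spn u)$-cell $F$. The $W$-cells in $F$ are its \emph{children}. Let $p_1\ge p_2\ge\cdots$ be their relative sizes, with $p_2=0$ if there is only one child. Put
\[H_F=\sum_ip_i\log(1/p_i),\qquad w_F=2\,\P[X+u\in P\mid X\in F],\qquad\delta_F=H_F-w_F .\]
Averaging these over $F$ gives $h(u,W)$, $w(u)$ and $\delta(u,W)$.

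Call $F$ \emph{balanced} if $p_2\ge0.45$. In this case $H_F\ge0.99$ and $\rho_F:=1-p_1-p_2\le0.1$. A balanced cell is \emph{split} by $u$ if its two large children can be labelled $F^+$ and $F^-$ so that $F^++u\subseteq F^-+W$. We then put
\[\Delta_F=|(F^++u)\triangle F^-|/|F| .\]
Define the \emph{sign function} $\psi=\psi_{u,W}$ on $P$ to be $\pm1$ on the sets $F^\pm$ of the split cells, and $0$ elsewhere. It is constant on $W$-cells and depends only on $u$ modulo $W$. A point $p$ is \emph{regular} if
\[p+u\in P\iff\psi(p)=1\qquad\text{and}\qquad p-u\in P\iff\psi(p)=-1 .\]
Finally, let $\lambda=f_{W+\spn u}-f_W$.

\begin{lem}\label{lem:local}
We always have $\delta_F\ge0$. Moreover:
\begin{itemize}
\item[(a)] if $F$ is split, then $w_F\le1+\rho_F-\Delta_F$ and $\delta_F\ge\Delta_F/2$;
\item[(b)] if $F$ is balanced but not split, then $\delta_F\ge1/2$;
\item[(c)] $\P[X\text{ is not regular}]+\E\big|\lambda(X)-|\psi(X)|\big|=O(\delta(u,W))$.
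\end{itemize}
\end{lem}
\begin{proof}
Index the children of $F$ by their coordinate along $u$. Give coordinate $0$ to $F^+$ if $F$ is split, and to the largest child otherwise. Assign the edge $\{p,p+u\}$ to $p+u$ if $p$ has non-negative coordinate, and to $p$ if not. No point receives two edges, and no point of coordinate $0$ receives one.

Suppose that $F$ is not balanced. The assignment gives $w_F\le2(1-p_1)$. If $p_1\le0.45$, then $H_F\ge\log(1/p_1)$. Otherwise $H_F\ge p_1\log(1/p_1)+(1-p_1)\log(1/0.45)$. After division by $1-p_1$, both bounds are smallest at $p_1=0.45$, and they give $H_F\ge2.09(1-p_1)$. Thus $\delta_F\ge0$ and $H_F=O(\delta_F)$.

If $F$ is balanced but not split, then every edge has an end in a small child. So $w_F\le4\rho_F\le0.4$, which gives (b) and again $H_F=O(\delta_F)$. In both cases so far $\psi=0$ on $F$, the proportion of points of $F$ that are not regular is at most $w_F\le H_F$, and $\lambda$ has mean $H_F$ on $F$. So $F$ satisfies its share of (c).

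Now let $F$ be split, and drop the subscripts of $\rho_F$ and $\Delta_F$. There are $\frac12(1-\rho-\Delta)|F|$ edges between $F^+$ and $F^-$. All other edges are assigned to points of small children, so there are at most $\rho|F|$ of them. Hence $w_F\le1+\rho-\Delta$.

Let $H'=\sum_{i\ge3}p_i\log(1/p_i)\ge3\rho$. The binary entropy of $t$ is at least $4t(1-t)$, so
\[H_F\ge H'+(1-\rho)-\frac{(p_1-p_2)^2}{1-\rho}.\]
Since $p_1-p_2\le\min\{\Delta,0.1\}$, we obtain $\delta_F\ge\Delta/2+H'/3$. This proves (a) and shows that $\Delta$, $\rho$ and $H'$ are $O(\delta_F)$. At most $(\Delta+2\rho)|F|$ points of $F$ are not regular. On $F^\pm$ we have $|\lambda-1|=O(\Delta+\rho)$, and the small children contribute $H'$ to the mean of $\lambda$. This completes (c).
\end{proof}

We record two consequences. Let $\chi_u(p)=\mathbf 1[p+u\in P]-\mathbf 1[p-u\in P]$, and write $\|\cdot\|_2$ for the $L^2$ norm under the law of $X$. Since $\E\lambda(X)\ge w(u)$, part (c) gives
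\begin{equation}\label{eq:chi}
\|\chi_u-\psi\|_2^2=O(\delta(u,W)),\qquad\|\psi\|_2^2\ge w(u)-O(\delta(u,W)).
\end{equation}
Along a $u$-edge, $f_W$ changes by $|\lambda(p+u)-\lambda(p)|\le|\lambda(p+u)-1|+|\lambda(p)-1|$. An end of a $u$-edge at which $\psi=0$ is not regular. So (c) also gives
\begin{equation}\label{eq:tv}
\frac1n\sum_{\{p,p+u\}\subseteq P}|f_W(p+u)-f_W(p)|=O(\delta(u,W)).
\end{equation}

\subsection{Isoperimetric lemmas}

Let $\Lg$ be the piecewise linear function that agrees with $\log$ at the powers of two:
\[\Lg(2^kv)=k+v-1\qquad(k\in\Z,\ 1\le v\le2).\]
It is increasing and concave, and $-2|\log x|\le\Lg x\le\log x$. It also satisfies
\begin{equation}\label{eq:super}
\Lg(xy)\ge\Lg x+\Lg y .
\end{equation}
Indeed, we may assume $x,y\in[1,2]$. Then \eqref{eq:super} reads $(x-1)(y-1)\ge0$ if $xy\le2$, and $(2-x)(2-y)\ge0$ otherwise.

For a finitely supported probability distribution $\mu$ on a vector space, put
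\[\widetilde H(\mu)=\sum_y\mu(y)\Lg\frac1{\mu(y)},\qquad e_\mu(v)=\sum_y\min\{\mu(y),\mu(y+v)\}.\]

\begin{lem}\label{lem:Lg}
\begin{itemize}
\item[(a)] On $\Q$ we have $2e_\mu(1)\le\widetilde H(\mu)$.
\item[(b)] On $\Q$ we have $2e_\mu(1)+e_\mu(v)\le\widetilde H(\mu)+\frac14$ for $v\notin\{0,\pm1\}$.
\item[(c)] On $\Q^2$ we have $2e_\mu(v_1)+2e_\mu(v_2)+e_\mu(v_3)\le\widetilde H(\mu)+\frac14$ for pairwise independent $v_1,v_2,v_3$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\mu$ as a mixture of the uniform distributions on the sets $\{y:\mu(y)>s\}$. Each $e_\mu(v)$ is the corresponding average, while $\widetilde H$ is concave because $t\mapsto t\Lg(1/t)$ is. So we may assume that $\mu$ is uniform on $N$ points, and then $\widetilde H(\mu)=\Lg N$. The case $N=1$ is trivial.

Part (a) follows from $2(N-1)\le N\Lg N$. In (b), the points cannot form a progression with both differences $1$ and $v$. So $N$ times the left side is at most $3N-4\le N(\Lg N+\frac14)$.

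For (c), let $c_i$ be the number of lines parallel to $v_i$ that meet the set. Then $Ne_\mu(v_i)\le N-c_i$, so it suffices to prove
\[2c_1+2c_2+c_3\ge N\big(\tfrac{19}4-\Lg N\big).\]
We have $c_ic_j\ge N$ for $i\ne j$. If $c_1c_2=N$, the set is a Cartesian product, and so $c_3\ge c_1+c_2-1$. For small $N$ these constraints give the following table.
\[\begin{array}{c|cccccccc}
N&2&3&4&5&6&7&8&9\\\hline
\text{left side at least}&8&10&11&13&14&15&15&15\\
\text{right side}&7.5&9.75&11&12.5&13.5&14&14&14.625
\end{array}\]
For $N\ge10$ the left side is an integer which is at least $3(4c_1c_2c_3)^{1/3}\ge3\cdot4^{1/3}\sqrt N>15$. The right side never exceeds $15.125$.
\end{proof}

For finite sets $C$ and $Q$, define
\[\partial_C(Q)=\min_{Q'}\sum_{u\in C}|(Q+u)\triangle Q'|,\]
the minimum being over all finite sets $Q'$. By the triangle inequality,
\begin{equation}\label{eq:tri}
\partial_C(Q)\ge|(Q+x)\triangle Q|=2|(Q+x)\setminus Q|\qquad\text{for }x\in C-C .
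\end{equation}
The next lemma is in the spirit of the edge-isoperimetric theorem of Barber and Erde \cite{BE}. We write $tS$ for the $t$-fold sumset of $S$.

\begin{lem}\label{lem:wulff}
Fix a strictly convex $d$-norm and a subspace $\Lambda$ of dimension $r$. Let $C_1,\dots,C_m$ be $d$-element sets of unit vectors, each contained in a coset of $\Lambda$, with all $dm$ vectors distinct up to sign. Let $Q$ be a finite non-empty subset of a coset of $\Lambda$. Then
\[\frac1{2d|Q|}\sum_{k=1}^m\partial_{C_k}(Q)\ge
\begin{cases}(1-o(1))\,A\,(m^2/|Q|)^{1/r}&\text{if }|Q|\ge m,\\ \Omega(\sqrt m)&\text{if }|Q|<m,\end{cases}\]
where the $o(1)$ term depends only on $d$ and $m$, and tends to zero as $m\to\infty$.
\end{lem}
\begin{proof}
Let $d=2$. In a strictly convex plane, a non-zero vector is the difference of at most two ordered pairs of unit vectors \cite[Lemma 2]{Br}. If $(u,u')$ is one such pair, then $(-u',-u)$ is the other. So the differences of the pairs $C_k$ are distinct up to sign. Identify $\Lambda$ with $\Q$, and call these differences $x_1,\dots,x_m>0$. If $q$ is the $i$-th largest point of $Q$, then $q+x_k\in Q$ for at most $i-1$ indices $k$. By \eqref{eq:tri}, the sum is at least $m\min\{m,|Q|\}$, as required.

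Let $d\ge3$ and identify $\Lambda$ with $\Q^2$. Each $C_k$ is in strictly convex position there, since the norm is strictly convex. As $\partial_C(Q)\ge1$ always, it suffices to prove
\[\partial_C(Q)\ge(2-o(1))\sqrt{a_d|Q|}\qquad\text{as }|Q|\to\infty,\]
uniformly over $d$-element sets $C\subseteq\Q^2$ in strictly convex position. We may assume that $\partial_C(Q)\le2\sqrt{a_d|Q|}$, that $0\in C$, and that $C$ generates $\Z^2$.

We first reduce to finitely many $C$. Let $t=\lfloor\frac12\sqrt{|Q|/a_d}\rfloor$. By \eqref{eq:tri}, every $x\in tC$ has $|(Q+x)\cap Q|\ge|Q|/2$. Summing over $x$ gives $|tC|\le2|Q|=O(t^2)$. Any three non-zero elements of $C$ satisfy a primitive integer relation, unique up to sign. If its largest coefficient has absolute value $b$, then $|tC|\ge\lfloor t/3\rfloor^2\min\{b,\lfloor t/3\rfloor\}$. Hence $b=O(1)$. Up to a change of basis there are therefore finitely many possible $C$, and we fix one.

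Translate the parts of $Q$ lying in different cosets of $\Z^2$ so that they lie in $\Z^2$ and are far apart. This does not change $\partial_C(Q)$. The set $Q+[0,1)^2$ has perimeter $O(\sqrt{|Q|})$, by \eqref{eq:tri} and since $C$ generates $\Z^2$. Let $f$ be its indicator function convolved with a smooth probability kernel at scale $|Q|^{1/4}$. Then
\[\int f^2=(1-o(1))|Q|,\qquad\int|\nabla^2f|=O(|Q|^{1/4}).\]
Obtain $g$ in the same way from an optimal $Q'$. By linear programming duality, $\sigma(\nu)=\min_s\sum_{u\in C}|\nu\cdot u-s|$ is the support function of $Z_C$. Convolution does not increase $L^1$ distances, so Taylor's formula gives
\[\partial_C(Q)\ge\int\sum_{u\in C}|f(y-u)-g(y)|\,dy\ge\int\sigma(\nabla f)-O(|Q|^{1/4}).\]
The anisotropic Sobolev inequality (Gromov, see \cite[Appendix I]{MS}) states that $\int\sigma(\nabla f)\ge2\big(\operatorname{area}(Z)\int f^2\big)^{1/2}$ whenever $\sigma$ is the support function of a symmetric convex body $Z\subseteq\R^2$ and $f$ is smooth with compact support. Since $\operatorname{area}(Z_C)\ge a_d$, we are done.
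\end{proof}

\section{Point sets with nearly the maximum number of unit distances}\label{sec:structure}

Fix a sparse $d$-norm and a set $P$ of $n$ points. Let $\U$ contain one vector from each pair $\pm u$ of unit vectors in $P-P$. We are free to change the signs of these vectors. Put $\ell=\log L$ and
\[D=L-\frac1d\,w(\U),\]
so that $P$ spans $\frac d2n(L-D)$ unit distances. By Edmonds' theorem, $\U$ splits into independent sets $B_1,\dots,B_d$. By \eqref{eq:han} and Lemma \ref{lem:local} we have $w(B_i)\le L$. This recovers \eqref{eq:ABS}, and also shows that $w(B_i)\ge L-dD$ for each $i$.

Call $P$ \emph{critical} if $D\le2.05\,\ell$ and, for every $S\subseteq P$, there are at least $\min\{|S|,|P\setminus S|\}$ unit distances between $S$ and $P\setminus S$. Throughout this section $P$ is critical and $n$ is large in terms of $d$. Our goal is the following lemma.

\begin{lem}\label{lem:key}
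Let $m=\lceil L-L^{0.91}\rceil$. After changing signs in $\U$, there are an $r$-dimensional subspace $\Lambda$ and $m$ disjoint $d$-element subsets of $\U$, called bundles, each contained in a coset of $\Lambda$. For each bundle $C$, with probability $1-O(L^{-0.8})$ there is a sign $\eta=\pm1$ such that $X+\eta C$ is contained in $P$ and $X-\eta C$ is disjoint from $P$.
\end{lem}

\subsection{Finding the bundles}

Define a flag of subspaces greedily. Let $V_0=\{0\}$ and, while possible, let $V_k=V_{k-1}+\spn u$, where $u\in\U\setminus V_{k-1}$ maximises $h(u,V_{k-1})$. Put
\[h_k=\phi(V_k)-\phi(V_{k-1}),\qquad\kappa_k=\min_{j\le k}h_j,\qquad\U_k=\U\cap(V_k\setminus V_{k-1}).\]
The unit distance graph of $P$ is connected, so $\sum_kh_k=L$. By the greedy choice, $w(u)\le\kappa_k$ for all $u\in\U\setminus V_{k-1}$. Sparsity gives $|\U_1|+\dots+|\U_k|\le dk$. As $\kappa_k$ is non-increasing, summation by parts yields $\sum_k|\U_k|\kappa_k\le d\sum_k\kappa_k$. Therefore
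\begin{equation}\label{eq:budget}
\sum_k(h_k-\kappa_k)+\frac1d\sum_k\sum_{u\in\U_k}(\kappa_k-w(u))\le D,
\end{equation}
and all terms on the left are non-negative.

\begin{lem}\label{lem:flag}
After changing signs in $\U$, there is a set of indices, called full, with the following properties. For each full $k$ we have $h_k\le2\kappa_k$, and there is a $d$-element set $C_k\subseteq\U_k$ which lies in a coset of $V_{k-1}$ and whose vectors have weight at least $\kappa_k/2$. With $\delta_k=\sum_{u\in C_k}\delta(u,V_{k-1})$,
\[\sum_{k\text{ not full}}h_k=O(\ell)\qquad\text{and}\qquad\sum_{k\text{ full}}\delta_k=O(\ell).\]
\end{lem}
\begin{proof}
Order each $B_i$ so that its vectors in $\U_k$ precede its vectors in $\U_{k+1}$, for all $k$. For $u\in B_i$, let $T_u$ be the span of the earlier vectors of $B_i$. The chain rule gives $\sum_{u\in\U}\delta(u,T_u)\le dD$.

Let $\eps>0$ be a small absolute constant. Call $k$ \emph{calm} if $h_k\le(1+\eps)\kappa_k$. Call $u\in\U_k$ \emph{good} if $w(u)\ge(1-\eps)\kappa_k$ and $\delta(u,T_u)\le\eps w(u)$. By \eqref{eq:budget} and the previous paragraph, both the sum of $h_k$ over the indices that are not calm and the total weight of the vectors that are not good are $O(\ell)$.

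Let $u\in\U_k$ be good, and let $j\le k$ be the last calm index up to $k$. The sequence $\kappa$ drops only at calm indices, so $\kappa_j=\kappa_k$. By the greedy choice,
\begin{equation}\label{eq:good}
\delta(u,V_{j-1})\le h_j-w(u)\le2\eps\kappa_k .
\end{equation}
Put $g_u=\E[\chi_u\mid X_{T_u}]$. Conditional expectation is an orthogonal projection. So \eqref{eq:chi} shows that both $g_u$ and $\E[\chi_u\mid X_{V_{j-1}}]$ are within $O(\sqrt{\eps w(u)})$ of $\chi_u$ in $L^2$, and that $\|\chi_u\|_2^2\ge w(u)/2$. Here the implied constants do not depend on $\eps$. For small $\eps$ it follows that
\begin{equation}\label{eq:seen}
\big\|\E[g_u\mid X_{V_{j-1}}]\big\|_2^2\ge w(u)/4 .
\end{equation}
Note also that $\chi_u$ sums to zero on every cell of a subspace containing $u$. Hence $\E[g_u\mid X_{T_u+\spn u}]=0$.

\medskip\noindent\textbf{Claim 1.} \emph{The good vectors in the sets $\U_k$ with $k$ not calm have total weight $O(\ell)$.}

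\smallskip
Let $j$ be calm, let $j+1,\dots,j'$ be a maximal non-empty run of indices that are not calm, and put $Y=X_{V_{j-1}}$. We use Pinsker's inequality, as in the entropic proof of Chang's lemma \cite{IMR}. The function $g_u$ is bounded by one, is determined by $X_{T_u}$, and has mean zero given $X_{T_u+\spn u}$. Therefore
\[\|\E[g_u\mid Y]\|_2^2\le2\,I(X_{T_u};Y\mid X_{T_u+\spn u})=2\big(H(Y\mid X_{T_u+\spn u})-H(Y\mid X_{T_u})\big),\]
where $I$ is mutual information. The differences in brackets are non-negative and telescope along $B_i\cap V_{j'}$. Their sum is at most
\[H(Y\mid X_{V_{j'}})=h_j+\dots+h_{j'}\le2(h_{j+1}+\dots+h_{j'}),\]
as $h_j\le h_{j+1}$. Now apply \eqref{eq:seen} and sum over $i$ and over all runs.

\medskip\noindent\textbf{Claim 2.} \emph{If $k$ is calm, then any two good vectors $u,u'\in\U_k$ satisfy $u'\equiv\pm u\pmod{V_{k-1}}$ and belong to different sets $B_i$.}

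\smallskip
Here \eqref{eq:good} holds with $j=k$. By \eqref{eq:chi}, the $V_k$-cells split by $u$ have total probability at least $\kappa_k/4$. By Lemma \ref{lem:local}(b), the balanced $V_k$-cells not split by $u'$ have total probability at most $4\eps\kappa_k$. So some cell is split by both vectors, which forces $u'\equiv\pm u$.

Change a sign so that $u'\equiv u$. The two vectors now have the same sign function, so $\|g_u-g_{u'}\|_2^2=O(\eps\kappa_k)$. Suppose that $u$ precedes $u'$ in the same $B_i$. Then $g_u$ has mean zero given $X_{T_{u'}}$, so it is orthogonal to $g_{u'}$. This gives $\|g_u-g_{u'}\|_2^2\ge\|g_u\|_2^2\ge w(u)/4$, a contradiction for small $\eps$.

\medskip
Call $k$ full if it is calm and $\U_k$ contains $d$ good vectors, and let $C_k$ consist of these vectors, with signs chosen to make them congruent. By the two claims,
\[dL-dD=w(\U)\le O(\ell)+d\sum_{k\text{ full}}h_k+(d-1)\sum_{k\text{ not full}}h_k .\]
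Since $\sum_kh_k=L$, this is the first estimate of the lemma. The second follows from \eqref{eq:budget}.
\end{proof}

For full $k$, let $\psi_k$ be the common sign function of the vectors of $C_k$ with respect to $V_{k-1}$. We say that $k$ is \emph{active} at $p$ if $\psi_k(p)\ne0$.

\subsection{Almost all points use the same bundles}

So far, different parts of $P$ might use different sets $C_k$. The expansion of $P$ rules this out. Let $X'$ be an independent copy of $X$. Applying the expansion to the level sets of a function $f:P\to\R$ gives
\begin{equation}\label{eq:cheeger}
\E|f(X)-f(X')|\le\frac2n\sum_{\{p,q\}\subseteq P,\ \|p-q\|=1}|f(p)-f(q)|.
\end{equation}

\begin{lem}\label{lem:layer}
Let $\theta>0$, and let $\K$ be the set of full $k$ with $\theta/2<\kappa_k\le\theta$ and $\delta_k\le\theta L^{-0.9}$. For $p\in P$, let $\K(p)$ be the set of indices in $\K$ that are active at $p$. Then there is $S\subseteq\K$ with $\E|\K(X)\triangle S|=O(\ell^2)$.
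\end{lem}
\begin{proof}
Let $j$ be the number of indices with $\kappa_k>\theta$. Every vector in $\U\setminus V_j$ has weight at most $\theta$. For a subspace $W\subseteq\spn\U$, let $J(W)$ be the set of the $\dim W$ indices $k$ with $W\cap V_k\ne W\cap V_{k-1}$. By Lemma \ref{lem:mono},
\begin{equation}\label{eq:pivot}
\phi(W)\le\sum_{k\in J(W)}h_k .
\end{equation}
By \eqref{eq:budget}, any $t$ indices above $j$ contribute at most $t\theta+D$ to this sum.

\medskip\noindent\textbf{Claim 1.} \emph{Modulo $V_j$, the sets $C_k-C_k$ with $k\in\K$ span a space of dimension $O(1/\theta)$.}

\smallskip
Let $x=u-u'$ with distinct $u,u'\in C_k$. The set $G=\{\psi_k=1\}$ is a union of $\spn x$-cells, and $|G|=\Omega(\theta n)$ by \eqref{eq:chi}. If $p\in G$ is regular for $u$, and $p+u$ is regular for $u'$, then $p+x\in P$. So only $O(\delta_kn)$ points $p\in G$ have $p+x\notin P$, and every $\spn x$-cell in $G$ contains such a point. By Jensen's inequality, $f_{\spn x}$ has mean $\Omega(\ell)$ on $G$. Hence $\phi(\spn x)=\Omega(\theta\ell)$.

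If $t$ such differences are independent modulo $V_j$, then adding them to $V_j$ increases $\phi$ by $\Omega(t\theta\ell)$, by Lemma \ref{lem:mono}. By \eqref{eq:pivot} the increase is at most $t\theta+D$. So $t=O(1/\theta)$.

\medskip\noindent\textbf{Claim 2.} \emph{For every $S\subseteq\K$, the function $g_S=\sum_{k\in S}|\psi_k|$ satisfies $\E|g_S(X)-g_S(X')|=O(\ell)$.}

\smallskip
We approximate $g_S$ using a subspace to which \eqref{eq:tv} can be applied. Write $s(W)=d\dim W-|\U\cap W|\ge0$. Pick $v_k\in C_k$ and put
\[W_0=V_j+\spn{v_k:k\in S},\qquad W_1=V_j+\spn{C_k:k\in S}.\]
Only $O(\ell/\theta)$ indices $k\le j$ are not full, since each of them has $h_k>\theta$. Together with Claim 1 this gives $s(W_1)=O(\ell/\theta)$. Choose $W$ with $W_1\subseteq W\subseteq\spn\U$ minimising $s(W)+d\dim W$. Then
\[s(W)=O(\ell/\theta),\qquad\dim W-\dim W_0=O(\ell/\theta).\]
Also, by the minimality and Edmonds' theorem, $\U\setminus W$ splits into $2d$ sets that are independent modulo $W$.

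Add the vectors $v_k$ to $V_j$ in increasing order of $k$. The space to which $v_k$ is added lies in $V_{k-1}$, so the corresponding value of $\delta$ is at most $\delta_k$. By Lemma \ref{lem:local}(c), the increment of $f$ at this step is within $O(\delta_k)$ of $|\chi_{v_k}|$ in $L^1$, and so is $|\psi_k|$. Hence $\E|f_{W_0}-f_{V_j}-g_S|=O(\ell)$. Next, $f_W\ge f_{W_0}$, and \eqref{eq:pivot} gives
\[\phi(W)\le\phi(V_j)+\sum_{k\in S}h_k+O(\ell)\le\phi(W_0)+O(\ell).\]
Therefore
\begin{equation}\label{eq:approx}
\E|f_W-f_{V_j}-g_S|=O(\ell).
\end{equation}

We now show that $\sum_{u\in\U\setminus W}\delta(u,W)=O(\ell)$. Let $B_i^*$ be a maximal subset of $B_i$ that is independent modulo $W$. Then $|B_i\setminus B_i^*|\le\dim W$. So at most $s(W)$ vectors of $\U\setminus W$ lie in no $B_i^*$. Call these vectors \emph{leftover}; their total weight is $O(\ell)$. Since $\phi(W)\ge w(B_i\cap W)$ and $w(B_i)\ge L-dD$, we get
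\[L-\phi(W)\le w(B_i^*)+O(\ell).\]
By \eqref{eq:han}, it follows that $\sum_{u\in B_i^*}\delta(u,W)=O(\ell)$. The leftover vectors split into $2d$ sets $I$ that are independent modulo $W$. Each $I$ stays independent modulo $W$ after adding all but at most $|I|$ vectors of $B_1^*$. So \eqref{eq:han} gives $\sum_{u\in I}h(u,W)\le|I|\theta+O(\ell)=O(\ell)$, as needed.

The function $f_W$ does not change along $u$-edges with $u\in W$. Thus \eqref{eq:tv} and \eqref{eq:cheeger} yield $\E|f_W(X)-f_W(X')|=O(\ell)$. By \eqref{eq:approx}, the same bound holds for $f_{V_j}+g_S$. Taking $S=\emptyset$ gives it for $f_{V_j}$, and the claim follows.

\medskip
For a uniformly random $S\subseteq\K$ and fixed $p,p'$, the mean of $|g_S(p)-g_S(p')|$ is $\Omega(\sqrt{|\K(p)\triangle\K(p')|})$, by Khintchine's inequality. So Claim 2 gives $\E\sqrt{|\K(X)\triangle\K(X')|}=O(\ell)$. Hence there is a set $S=\K(p_0)$ such that $|\K(X)\triangle S|=O(\ell^2)$ with probability at least $1/2$. On this event both $|S|-g_S(X)$ and $g_{\K\setminus S}(X)$ are $O(\ell^2)$. By Claim 2 for $S$ and for $\K\setminus S$, both also have expectation $O(\ell^2)$. Their sum is $|\K(X)\triangle S|$.
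\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\lambda_k=f_{V_k}-f_{V_{k-1}}$, so that $\sum_k\lambda_k=L$ at every point. Let $N(p)$ be the number of indices active at $p$, and let $R(p)$ be the sum of $\lambda_k(p)$ over all other indices. By Lemmas \ref{lem:local}(c) and \ref{lem:flag},
\[\E R(X)=O(\ell),\qquad\E|N(X)-L|=O(\ell).\]

Let $k$ be the largest index active at $p$, and let $F$ be the $V_k$-cell of $p$. Then $\log(n/|F|)\le R(p)$. As $F$ is balanced, $0.99|F|/n\le h_k\le2\kappa_k$. Hence $R(p)\ge\log(1/\kappa_k)-2$. Put $M=\lceil L^{0.1}\rceil$. By Markov's inequality, an index with $\kappa_k\le2^{-M}$ is active at $X$ with probability only $O(\ell/M)$. So the expected number of such active indices is $O(L^{0.9}\ell)$.

The remaining full indices have $2^{-M}<\kappa_k\le4$. Apply Lemma \ref{lem:layer} to the $M+2$ dyadic ranges covering this interval. An index excluded because $\delta_k>\theta L^{-0.9}$ is active with probability $O(h_k)=O(L^{0.9}\delta_k)$, and these probabilities sum to $O(L^{0.9}\ell)$. The union $\mathcal S$ of the resulting sets therefore satisfies
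\[|\mathcal S|\ge L-O(L^{0.9}\ell),\qquad\sum_{k\in\mathcal S}\P[\psi_k(X)=0]=O(L^{0.1}\ell^2).\]
So we can choose $m$ indices in $\mathcal S$ with $\P[\psi_k(X)=0]\le L^{-0.8}$. They all have $\delta_k\le4L^{-0.9}$. We take their sets $C_k$ as the bundles. The last assertion of the lemma holds with $\eta=\psi_k(X)$, by Lemma \ref{lem:local}(c).

Let $\Lambda$ be spanned by all differences $x=u-u'$ within bundles. It remains to show that $\dim\Lambda=r$. By strict convexity no three unit vectors are collinear, so $\dim\Lambda\ge r$.

Apply the last assertion of the lemma at $X$, and then at $X+u$ or at $X-u'$ according to the sign. This gives $\P[X+x\notin P]=O(L^{-0.8})$. Let $S$ consist of $0$ and some of these differences, let $T=\spn S$, and put $t=\lfloor L^{0.7}\rfloor$. Every $y\in tS$ has $\P[X+y\notin P]=O(L^{-0.1})$. So with probability $1-o(1)$, at least half of $X+tS$ lies in $P$. Thus
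\[\phi(T)\ge(1-o(1))\log(|tS|/2).\]
On the other hand, some $B_i$ has weight at least $L-D$, and it becomes independent modulo $T$ after at most $\dim T$ vectors are removed. By \eqref{eq:han},
\[\phi(T)\le D+2\dim T\le2.05\,\ell+2\dim T .\]

If $\dim\Lambda\ge3$, take three independent differences. Then $|tS|=\Omega(L^{2.1})$, a contradiction. If $d=2$ and $\dim\Lambda=2$, take all the differences. Then $|S|\ge m$, as in the proof of Lemma \ref{lem:wulff}. A triangulation with vertex set $S$ has at least $|S|-2$ triangles. Each of them, dilated by $t$, has at least $\binom{t-1}2$ points of $tS$ in its interior (this argument is standard, see \cite{MR}). So $|tS|=\Omega(L^{2.4})$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}: the upper bounds}\label{sec:upper}

Fix $\eps>0$, and let $L_0$ be large in terms of $d$ and $\eps$. Put $\Theta(L)=L$ for $L\le L_0$, and
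\[\Theta(L)=\max\big\{\Psi_d(L-2\log L)+\eps,\ (L+L_0)/2\big\}\qquad\text{for }L\ge L_0 .\]
This function is continuous and has slope at least $1/2$. For very large $L$ it equals the first term of the maximum. It thus suffices to show that no $n$ points span more than $\frac d2n\Theta(\log n)$ unit distances.

Let $P$ be a smallest counterexample. Then $L>L_0$, since $D\ge0$. Also $D\le2\ell+O(1)$. If $P$ is divided into parts of sizes $n_1\le n_2$, then by minimality the number of unit distances between them is at least
\[\frac d2\sum_{i=1}^2n_i\big(\Theta(L)-\Theta(\log n_i)\big)\ge\frac12\sum_{i=1}^2n_i\log\frac n{n_i}\ge n_1 .\]
So $P$ is critical, and Lemma \ref{lem:key} supplies $\Lambda$ and the bundles. We will prove that $\frac1dw(\U)\le\Psi_d(\tau)+o(1)$, where the $o(1)$ term depends only on $d$ and $L$. This is a contradiction when $L_0$ is large.

\medskip\noindent\textbf{Step 1: exceptional vectors.}
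We remove a few vectors from $\U$ and split the rest into sets $B_1',\dots,B_d'$ that are independent modulo $\Lambda$.

For $d\ge3$ it is enough to remove at most two vectors from each $B_i$. The removed vectors contribute at most $4=\gamma$ to $\frac1dw(\U)$.

For $d=2$ we need more care. Consider the matroid on $\U$ whose independent sets are the unions of two sets independent modulo $\Lambda$. Its nullity is at most $2$, as we see by removing at most one vector from each $B_i$. The line $\Lambda$ contains at most one vector of $\U$, and such a vector is a loop. So by removing at most one vector we obtain a set $\U'$ that is disjoint from $\Lambda$ and has nullity at most $1$. The removed vector contributes at most $1$ to $\frac12w(\U)$. If the nullity is $0$, split $\U'$ into $B_1'$ and $B_2'$.

Otherwise $\U'$ contains a unique circuit $\Gamma$. By Edmonds' theorem $|\Gamma|=2k+1$, where $k$ is the rank of $\Gamma$ modulo $\Lambda$. No further vector of $\U'$ lies in $\Lambda+\spn\Gamma$, since the nullity would then be at least $2$. By strict convexity, the classes of $\U'$ under the relation $u\equiv\pm u'\pmod\Lambda$ have size at most $2$. As $|\Gamma|$ is odd, some $u^*\in\Gamma$ is alone in its class. Split $\U'\setminus\{u^*\}$ into $B_1'$ and $B_2'$.

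Each $B_i'$ contains $k$ vectors of $\Gamma$, so it spans $u^*$ modulo $\Lambda$. The expression for $u^*$ either involves at least two vectors of $B_i'$, or involves one vector with a coefficient other than $\pm1$. Call two of the vectors involved, or that one vector, \emph{special}.

In all cases $w(B_i')=L-O(\ell)$ for each $i$, since each of these weights is at most $L$.

\medskip\noindent\textbf{Step 2: counting along one independent set.}
Fix $i$. Form a chain of subspaces from $\Lambda$ to $\Lambda+\spn{B_i'}$ by adding the vectors of $B_i'$ one at a time, except that the special vectors, if any, are added together in a last step. For a non-special $u$, let $T_u'$ be the subspace to which $u$ is added. Call a $(T_u'+\spn u)$-cell $F$ \emph{tight for $u$} if it is split by $u$ and $\Delta_F\le L^{-0.7}$.

Let $Q=X_\Lambda$. Let $R_j$ be the factor by which the cell containing $X$ grows in step $j$, so that $\prod_jR_j\le n/|Q|$. Suppose that in step $j$ the point $X$ lies in a large child, of relative size $a$, of a tight cell $F$. Then put $Y_j=1$ and $\xi_j=(1-\rho_F)/(2a)$, and note that $R_j\ge2\xi_j$. In every other case put $Y_j=\Lg R_j$ and $\xi_j=1$. By \eqref{eq:super},
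\[\Lg\frac n{|Q|}\ge\sum_jY_j-2\Big|\sum_j\log\xi_j\Big|.\]

Reveal the cells containing $X$ from the largest to the smallest. Given a tight cell $F$, the mean and the second moment of $\log\xi_j$ are $O(\Delta_F^2)=O(L^{-1.4})$. The expected number of tight cells containing $X$ is $O(L)$, as each has $H_F\ge0.99$. By the orthogonality of martingale differences, $\E|\sum_j\log\xi_j|=O(L^{-0.2})$.

Now condition on the cell $F$ containing $X$ after step $j$. Let $\mu$ be the distribution of the cell containing $X$ before that step, viewed in the quotient of the two subspaces. Then $w_F(v)\le2e_\mu(v)$ for each vector $v$ that is non-zero in this quotient, where $w_F(v)=2\,\P[X+v\in P\mid X\in F]$. There are three cases.
\begin{itemize}
\item If the step adds a non-special $u$ and $F$ is not tight, then $\E[Y_j\mid F]=\widetilde H(\mu)\ge w_F(u)$ by Lemma \ref{lem:Lg}(a).
\item If $F$ is tight for $u$, then $Y_j\ge2$ on the small children. So $\E[Y_j\mid F]\ge1+\rho_F\ge w_F(u)+\Delta_F$ by Lemma \ref{lem:local}(a).
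\item In the special step, Lemma \ref{lem:Lg}(b) or (c) gives $\E[Y_j\mid F]\ge\sum_{u\text{ special}}w_F(u)+\frac12w_F(u^*)-\frac14$.
\end{itemize}
Sum over the steps, average over $i$, and add the contribution of the removed vectors. This gives
\begin{equation}\label{eq:main}
\frac1d\,w(\U)\le\gamma+\E\Lg\frac n{|Q|}-\frac1{dn}\sum_u\ \sum_{F\text{ tight for }u}|F|\Delta_F+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: the boundary loss.}
Say that a bundle $C$ \emph{serves} a $\Lambda$-cell $Q$ with sign $\eta$ if, for every $u\in C$, the cell $Q$ lies in the child $F^\eta$ of a cell $F$ that is tight for $u$.

By the chain rule and Step 1, $\sum_u\delta(u,T_u')=O(\ell)$. So all but $O(L^{0.8}\ell)$ bundles consist of vectors that were not removed, are not special, and have $\delta(u,T_u')\le L^{-0.8}$. Consider such a bundle. With probability $1-O(L^{-0.8})$, the sign functions $\psi_{u,T_u'}$ of all its vectors take the same non-zero value at $X$, by Lemmas \ref{lem:key} and \ref{lem:local}(c). By Lemma \ref{lem:local}(a), one of the corresponding split cells fails to be tight with probability $O(L^{-0.1})$. So the bundle serves $X_\Lambda$ with probability $1-O(L^{-0.1})$. By Markov's inequality, with probability $1-O(L^{-0.05})$ the cell $X_\Lambda$ is served by at least $L-2L^{0.95}$ bundles.

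Let $F$ be tight for $u\in C$, and let $\eta=\pm1$. For a $\Lambda$-cell $Q\subseteq F^\eta$, the set $Q'=P\cap(Q+\eta u+\Lambda)$ is the same for all $u\in C$. Splitting $(F^\eta+\eta u)\triangle F^{-\eta}$ into cosets of $\Lambda$ shows that
\[|F|\Delta_F\ge\sum_{Q\subseteq F^\eta}|(Q+\eta u)\triangle Q'|.\]
Average over the two signs and sum over $u$ and $F$. Then \eqref{eq:main} becomes
\begin{equation}\label{eq:final}
\frac1d\,w(\U)\le\gamma+\E\bigg[\Lg\frac n{|Q|}-\frac1{2d|Q|}\sum_{C\text{ serves }Q}\partial_{\eta C}(Q)\bigg]+o(1),
\end{equation}
where $Q=X_\Lambda$, and $\eta$ is the sign with which $C$ serves $Q$.

Suppose that $Q$ is served by at least $L-2L^{0.95}$ bundles, and put $v=n/|Q|$. Note that $L^2/|Q|=2^{-\tau}v$. By Lemma \ref{lem:wulff}, the bracket in \eqref{eq:final} is either at most $L-\Omega(\sqrt L)$, or at most
\[\Lg v-(1-o(1))A\,(2^{-\tau}v)^{1/r}.\]
The last expression is convex in $v$ between consecutive powers of two, so its maximum is attained at a power of two. The factor $1-o(1)$ amounts to shifting $\tau$ by $o(1)$. By \eqref{eq:Psi}, the bracket is therefore at most $\Psi_d(\tau)-\gamma+o(1)$ in both cases.

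For the remaining cells the bracket is at most $L=\Psi_d(\tau)+O(\ell)$, and these cells have total probability $O(L^{-0.05})$. Hence $\frac1dw(\U)\le\Psi_d(\tau)+o(1)$, which completes the proof.\qed

\section{Proofs of Theorems \ref{thm:plane} and \ref{thm:high}: the lower bounds}\label{sec:lower}

In this section $L=\log n$, and $m$ denotes an integer $j$ attaining the maximum in \eqref{eq:Psi}. Thus $m=\tau+O(1)$ and $n/2^m=\Theta(L^2)$, and
\begin{equation}\label{eq:target}
\Psi_d(\tau)=\gamma+m-A\,(2^mL^2/n)^{1/r}.
\end{equation}

\subsection{Planar norms}

We add two unit vectors to the construction in \cite[Section 2]{GST} and optimise its parameters.

Fix a strictly convex $2$-norm and a unit vector $v$. Call $\det(v,y)$ the \emph{height} of $y$, and let $M$ be the largest height on the unit ball. As the height goes from $0$ to $M$, the length of the chord parallel to $v$ decreases continuously and strictly from $2$ to $0$. At height $M/2$ it exceeds $1$, by strict convexity. So for $0<\alpha\le1$ there is a unique unit vector $z_\alpha$ of positive height such that $z_\alpha+\alpha v$ is also a unit vector, and its height exceeds $M/2$.

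The height of $z_{1/2}-z_1$ lies in $(0,M/2)$. Let $g(v)$ be the larger of the two real numbers for which
\[u^*(v)=z_{1/2}-z_1+g(v)v\]
is a unit vector. Then $|g(v)|\le3$. By uniqueness, all these objects depend continuously on the direction of $v$ and on the strictly convex norm.

\begin{lem}\label{lem:g}
For most $2$-norms, the function $g$ is not constant.
\end{lem}
\begin{proof}
Most norms are strictly convex, and among these the condition is open. It remains to show that it is dense. Take a strictly convex norm for which $g$ is constant.

Since $u^*(-v)=-u^*(v)$, there is a $v$ near which $u^*$ is not constant. Comparing heights, $\pm u^*(v)$ differ from the five vectors $v$, $z_{1/2}$, $z_{1/2}+v/2$, $z_1$ and $z_1+v$. Choose $v'$ close to $v$ with $u^*(v')\ne u^*(v)$. Then $\pm u^*(v)$ also differ from all six vectors associated with $v'$.

Intersect the unit ball with two opposite Euclidean discs of large radius, chosen to remove only tiny caps around $\pm u^*(v)$. The new ball is strictly convex, and the other eleven vectors stay on its boundary. So $g(v)$ decreases while $g(v')$ does not change.
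\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The upper bound follows from Theorems \ref{thm:sparse} and \ref{thm:upper}. For the lower bound, take a sparse norm for which $g$ is not constant, and let $n$ be large. Put $q=2\lceil m^{3/2}\rceil$. By the intermediate value theorem, there is a unit vector $v$ with $qg(v)\in\Z$. Put $x=v/q$ and
\[(t_1,\dots,t_m)=(1,2,\dots,m-2,\ q/2,\ q),\qquad y_j=z_{t_j/q}.\]
The $2m+2$ vectors
\[y_j,\qquad y_j+t_jx,\qquad v=qx,\qquad u^*(v)=y_{m-1}-y_m+qg(v)x\]
are unit vectors. Comparing heights shows that they are distinct up to sign. By sparsity, $x,y_1,\dots,y_m$ are therefore independent.

Let $k=\lfloor n/2^m\rfloor$, and let $P$ consist of the points $ax+\sum_j\omega_jy_j$ with $a\in\{0,\dots,k-1\}$ and $\omega\in\{0,1\}^m$. Then $n\ge|P|=2^mk=(1-O(L^{-2}))n$. The vectors $y_j$ and $y_j+t_jx$ together give $|P|(1-t_j/(2k))$ unit distances. Since $q=o(k)$, the vector $v$ gives $(1-o(1))|P|$ unit distances and $u^*(v)$ gives $(\frac14-o(1))|P|$. As $\sum_jt_j=(\frac12+o(1))L^2$, the total is
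\[|P|\Big(m+\frac54-\frac{L^2}{4k}+o(1)\Big)=n\big(\Psi_2(\tau)+o(1)\big)\]
by \eqref{eq:target}. Adding arbitrary points brings the size to $n$.
\end{proof}

\subsection{Higher dimension}

Let $d\ge3$, and fix a set $C\subseteq\Z^2$ attaining $a_d$. For $d=3$ take $C=\{(0,0),(1,0),(0,1)\}$. The next lemma is proved by perturbing the unit ball and using a topological stability argument, as was done in \cite{GST} for complete bipartite graphs.

\begin{lem}\label{lem:plant}
For most $d$-norms, there are infinitely many $M$ with the following property. There exist $y_1,\dots,y_{2d}\in\Z^2$ of Euclidean length at most $\sqrt M$ and a real linear map $T:\R^{2^M}\times\R^2\to\R^d$ which sends the $d(2^M+2)$ vectors
\[(e_j,c)\quad(1\le j\le2^M,\ c\in C),\qquad(0,y_i)\quad(1\le i\le2d)\]
to unit vectors that are distinct up to sign.
\end{lem}
\begin{proof}
Fix $M_0$ and a non-empty open set $\mathcal O$ of unit balls. It suffices to find $M\ge M_0$ and a non-empty open subset of $\mathcal O$ on which the property holds for this $M$. Choose a strictly convex ball $K_0$ and $\eps>0$ so that $\mathcal O$ contains every ball between $K_0$ and $(1+2\eps)K_0$.

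Let $\Pi$ be the real plane spanned by $e_1,e_2$ if $d\ge4$, and by $e_1,e_3$ if $d=3$. On the boundary of $(1+\eps)K_0$, let $b_0$ be the point with the largest last coordinate, and choose $b_1,\dots,b_{2d}\in\Pi$ so that all the points $\pm b_i$ are distinct. Each $b_i$ is strictly separated by a linear functional from $K_0$ and from the other points $\pm b_j$. For $b_0$ the last coordinate is such a functional.

Let $\delta>0$ be small. We define a linear map $T_0$, first on $\R^2$, where it will have image $\Pi$. If $d\ge4$, send the standard basis of $\R^2$ to $\delta e_1$ and $\delta e_2$. If $d=3$, send it to $\pm\delta e_1-\delta^2e_3$. Choose $y_i\in\Z^2$ with $T_0(0,y_i)$ within $O(\delta)$ of $b_i$, and then choose $M\ge M_0$ with $\sqrt M$ at least the length of every $y_i$. Take distinct numbers $\theta_j\in(0,\delta)$ and put
\[T_0(e_j,0)=b_0+\theta_je_{d-1}-\theta_j^2e_d .\]

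The points $T_0(e_j,c)$ lie within $O(\delta)$ of $b_0$. For $d=3$ they lie on a paraboloid with apex $b_0$. For $d\ge4$ they form the product of a strictly convex polygon and a set of points on a parabola. In both cases each of them is the unique maximiser, among these points, of a functional within $O(\delta)$ of the last coordinate.

Let $\mathcal A$ be the set of the $d(2^M+2)$ vectors in the statement. If $\delta$ is small enough, independently of $M$, then each $T_0a$ with $a\in\mathcal A$ lies in the interior of $(1+2\eps)K_0$. Moreover, there is a functional $\nu_a$ with $\nu_a(T_0a)=1$ and with $|\nu_a|<1$ on $K_0$ and at $T_0a'$ for all $a'\ne a$.

The linear map $T\mapsto(\nu_a(Ta))_{a\in\mathcal A}$ acts between real spaces of the same dimension. Its determinant is a polynomial in the $\nu_a$, and this polynomial is not identically zero. Indeed, write $C=\{c_1,\dots,c_d\}$. Then $\mathcal A$ is the union of $d$ bases, the $i$-th of which consists of $(0,y_{2i-1})$, $(0,y_{2i})$ and all $(e_j,c_i)$. Taking $\nu_a$ to be the $i$-th coordinate on the $i$-th basis gives an invertible map. So after perturbing and rescaling our $\nu_a$, we may assume that the map is invertible.

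Let $K_1=(1+2\eps)K_0\cap\{x:|\nu_a(x)|\le1\text{ for all }a\}$. Then $K_1\in\mathcal O$, and its norm equals $\nu_a$ near $T_0a$. Consider any norm whose ball is sufficiently close to $K_1$. On a fixed small neighbourhood of $T_0$, the continuous map $T\mapsto(\|Ta\|)_{a\in\mathcal A}$ is uniformly close to the invertible linear map above. By Brouwer's fixed point theorem it takes the value $(1,\dots,1)$ there. The resulting unit vectors are close to the points $T_0a$, so they are distinct up to sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
The upper bound follows from Theorems \ref{thm:sparse} and \ref{thm:upper}. Take a sparse norm satisfying Lemma \ref{lem:plant}, and a large $M$ as in that lemma. Let $N=2^M$ and $N\le n\le2^N$. By sparsity, $T$ is injective on rational points. Also $m\le2^M$, and the $y_i$ have length at most $\sqrt L$.

Let $\nu$ range over the primitive integer outer normals of the edges of $Z_C$, and let $\sigma$ be the support function of $Z_C$. Let $\mu(\nu)$ be a median of the integers $\nu\cdot c$ with $c\in C$, chosen among them. Then $\sum_{c\in C}|\nu\cdot c-\mu(\nu)|=\sigma(\nu)$. For integers $t$ and $i$ with $|i-m/2|\le m^{2/3}$, put
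\[Q_i=\big\{q\in\Z^2:\ \nu\cdot q\le t\sigma(\nu)+(i-\lfloor m/2\rfloor)\mu(\nu)\text{ for all }\nu\big\}.\]
Let $P$ consist of the points $T(\omega,q)$, where $\omega\in\{0,1\}^m$ has $i$ ones for some $i$ in this range and $q\in Q_i$. The range contains all but a proportion $o(1/m)$ of the vertices and edges of the cube.

Choose $t$ maximal subject to $|P|\le n$. Then $t=\Theta(L)$ and
\[|Q_i|=(1+o(1))a_dt^2=(1+o(1))n/2^m .\]
Increasing $t$ by one adds $O(L)$ points to each $Q_i$, so $n-|P|=O(n/L)$.

Apart from $o(t)$ points near the corners, $(Q_i+c)\triangle Q_{i+1}$ consists of $|\nu\cdot c-\mu(\nu)|$ rows of lattice points along the edge with normal $\nu$, for each $\nu$. If that edge of $Z_C$ has lattice length $l_\nu$, then each row has $(1+o(1))tl_\nu$ points. Since $\sum_\nu l_\nu\sigma(\nu)=2a_d$, we obtain
\[\sum_{c\in C}|(Q_i+c)\cap Q_{i+1}|=\frac d2\big(|Q_i|+|Q_{i+1}|\big)-(1+o(1))a_dt .\]
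Sum this over the edges of the cube. The vectors $T(e_j,c)$ give $\frac d2|P|\big(m-\frac m{dt}+o(1)\big)$ unit distances. Each of the $2d$ vectors $T(0,y_i)$ gives $(1-o(1))|P|$ more, because $y_i$ has length $o(t)$. As $\frac m{dt}=A(2^mL^2/n)^{1/2}+o(1)$, the total is $\frac d2|P|(\Psi_d(\tau)+o(1))$ by \eqref{eq:target}.

The remaining $n'=n-|P|=O(n/L)$ points can be placed elsewhere so as to span at least $\frac d2n'L-o(n)$ unit distances. This is trivial if $n'\le n/L^2$, and follows from \eqref{eq:GST} otherwise. Hence $U_{\|.\|}(n)\ge\frac d2n(\Psi_d(\tau)-o(1))$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The upper bound uses nothing about the norm except sparsity, and its error term is uniform over sparse norms. So in the plane, sparsity together with the mild condition of Lemma \ref{lem:g} determines the number of unit distances up to $o(n)$.

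For $d\ge3$ our result is weaker in one respect. Theorem \ref{thm:high} gives the exact upper envelope of $U_{\|.\|}(n)$, but we have not determined the behaviour between the ranges on which it is attained. The construction needs about $\log n$ translates on the unit sphere of a polygon that is not too small. We expect that this is impossible for infinitely many $n$, and that the lower envelope is smaller by a linear term, but we have not proved it.

Finally, it would be interesting to compute $a_d$ for $d\ge5$ and to find its asymptotic behaviour as $d$ grows.

\begin{thebibliography}{99}
\small
\bibitem{AB} K. Adiprasito and M. Buci\'c, The unit distance problem in typical $\ell_p$ norms, arXiv:2612.22898.
\bibitem{Rem} N. Alon, T. F. Bloom, W. T. Gowers, D. Litt, W. Sawin, A. Shankar, J. Tsimerman, V. Wang and M. M. Wood, Remarks on the disproof of the unit distance conjecture, arXiv:2605.20695.
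\bibitem{ABD} N. Alon, M. Buci\'c and J. Davies, Hadwiger--Nelson problem for typical norms, arXiv:2609.36220.
\bibitem{ABS} N. Alon, M. Buci\'c and L. Sauermann, Unit and distinct distances in typical norms, \emph{Geom. Funct. Anal.} 35 (2025); arXiv:2302.09058.
\bibitem{BE} B. Barber and J. Erde, Isoperimetry in integer lattices, arXiv:1707.04411.
\bibitem{BL} B. Bollob\'as and I. Leader, Edge-isoperimetric inequalities in the grid, \emph{Combinatorica} 11 (1991), 299--314.
\bibitem{Br} P. Brass, Erd\H os distance problems in normed spaces, \emph{Comput. Geom.} 6 (1996), 195--214.
\bibitem{BMP} P. Brass, W. Moser and J. Pach, \emph{Research Problems in Discrete Geometry}, Springer, 2005.
\bibitem{Ed} J. Edmonds, Minimum partition of a matroid into independent subsets, \emph{J. Res. Nat. Bur. Standards} 69B (1965), 67--72.
\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, arXiv:1612.06680.
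\bibitem{Er} P. Erd\H os, On sets of distances of $n$ points, \emph{Amer. Math. Monthly} 53 (1946), 248--250.
\bibitem{GST} J. Greilhuber, C. Schildkraut and J. Tidor, More unit distances in arbitrary norms, arXiv:2410.07557.
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell, An entropic proof of Chang's inequality, \emph{SIAM J. Discrete Math.} 28 (2014), 173--176.
\bibitem{KL} P. Keevash and E. Long, A stability result for the cube edge isoperimetric inequality, arXiv:1703.10122.
\bibitem{MR} M. Matolcsi and I. Z. Ruzsa, Sumsets and the convex hull, in \emph{Additive Number Theory}, Springer, 2010.
\bibitem{Ma} J. Matou\v sek, The number of unit distances is almost linear for most norms, \emph{Adv. Math.} 226 (2011), 2618--2628.
\bibitem{MS} V. D. Milman and G. Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, with an appendix by M. Gromov, Lecture Notes in Math. 1200, Springer, 1986.
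\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem{Sa} W. Sawin, An explicit lower bound for the unit distance problem, arXiv:2605.20579.
\end{thebibliography}

\end{document}
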